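\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\bT{{\mathbf{T}}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\jp}[1]{\langle{#1}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[Profile decomposition without bilinear restriction]{Linear profile decompositions for fourth order Schr\"odinger equations without bilinear restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear profile decomposition of Jiang, Shao and Stovall for fourth order Schr\"odinger equations, in all dimensions $d\ge2$. The bilinear restriction theorem is replaced by an elementary $L^4$ estimate for wave packets, whose only geometric ingredient is the convexity of the symbol.
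\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and $\mu\ge0$. This article concerns the equation
$$
iu_t+\Delta^2u-\mu\Delta u=0,\qquad u(0)\in L^2(\R^d),
$$
and its Strichartz estimate
\begin{equation}\label{E:ST}
\|D_\mu^{2/p}S_\mu(t)f\|_{L^p_{t,x}}\lesssim\|f\|_2 .
\end{equation}
Here and throughout,
$$
S_\mu(t)=e^{it(\Delta^2-\mu\Delta)},\qquad D_\mu=(\mu-\Delta)^{1/2},\qquad p=\tfrac{2(d+2)}d\in(2,4].
$$

Jiang, Shao and Stovall \cite{JSS} described the failure of compactness in \eqref{E:ST}. Along a subsequence, bounded data split into fixed profiles, moved apart by dilations, modulations and spacetime translations, and a remainder that is small in the Strichartz norm. Our purpose is to give a simpler proof of their theorem, which is Theorem~\ref{T:lpd} below. The case $d=1$ is due to Jiang, Pausader and Shao \cite{JPS}. Earlier decompositions include those of Bahouri and G\'erard \cite{BG} for the wave equation, and of Merle and Vega \cite{MV}, Carles and Keraani \cite{CK}, and B\'egout and Vargas \cite{BV} for the Schr\"odinger equation.

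The hard step in such a theorem is to show that a solution of large Strichartz norm correlates with a single wave packet. For general $L^2$ data in dimensions $d\ge3$, the proofs known to us \cite{BV,Jao,JSS,KV} obtain this from Tao's bilinear restriction theorem \cite{Tao}, or a variant of it, and a Whitney decomposition. We use neither, and there is no induction on scales. The only results we quote are the dispersive and non-endpoint Strichartz estimates at frequencies of size $O(1)$, and the Hardy--Littlewood maximal theorem.

The closest argument is that of Jao, Killip and Visan \cite{JKV} for Schr\"odinger operators on the line. They first select a time scale, by a method of Hedberg \cite{Hedberg} that works in every dimension, and then prove a refined $L^4$ estimate with wave packets. They point out two obstacles in higher dimensions: one needs an exponent below $4$, and the proof must distinguish elliptic from nonelliptic equations. We follow their first step and supply a replacement for the second.

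Here is an outline. Section~\ref{S:refined} proves the refined Strichartz inequality, Proposition~\ref{P:refined}. After reducing to one frequency annulus and one time interval, we must bound the mass of a solution on the set where it is large. Only those wave packets matter which meet this set both before and after the time under consideration. Expand the $L^4$ norm of their sum. We tie the two unconjugated packets to points in the past, and the two conjugated packets to points in the future. By convexity, four such points admit essentially one resonant collision of four packets. That collision contributes little unless the four frequencies are close together, in which case a single packet must be large. This is Lemma~\ref{L:four}, and it is the new ingredient. The use of two ends of a tube comes from Wolff \cite{Wolff}, and the idea of combining it with the resonance relation in $L^4$ comes from Tao \cite{Tao}.

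In Section~\ref{S:lpd} we extract the profiles by the usual iteration of weak limits, as in \cite{JSS,KV}. The application to extremizers in \cite{JSS} is not revisited.

\section{The refined Strichartz inequality}\label{S:refined}

We use the unitary Fourier transform, and write $\jp x=(1+|x|^2)^{1/2}$. Implicit constants and the small exponents $c>0$, which may change from line to line, depend only on $d$. Fix $\varphi$ with
$$
\hat\varphi\in C_c^\infty((-1,1)^d),\qquad (2\pi)^d\sum_{k\in\Z^d}|\hat\varphi(\xi-k)|^2\equiv1 .
$$
Note that $\|\varphi\|_2\le1$. For $h>0$, $\xi,x\in\R^d$ and $\phi,f\in L^2$, put
$$
\phi_{h,\xi,x}(y)=h^{-d/2}e^{i(y-x)\cdot\xi}\phi\bigl(\tfrac{y-x}h\bigr),\qquad
[f]=\sup_{h,\xi,x}|\langle f,\varphi_{h,\xi,x}\rangle|\le\|f\|_2 .
$$
The norm $[\,\cdot\,]$ is invariant under translations and $L^2$-normalized dilations. In particular, $[g*f]\le\|g\|_1[f]$.

\begin{proposition}[Refined Strichartz]\label{P:refined}
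There is $\theta=\theta(d)\in(0,1)$ such that, for all $\mu\ge0$ and $f\in L^2(\R^d)$,
$$
\|D_\mu^{2/p}S_\mu(t)f\|_{L^p_{t,x}}\lesssim\Bigl(\sup_{t\in\R}\,[S_\mu(t)f]\Bigr)^\theta\|f\|_2^{1-\theta}.
$$
\end{proposition}

All values of $\mu$ will be treated at once, through the following class of symbols.

\begin{definition}
A smooth function $\Phi:\R^d\to\R$ is an \emph{elliptic phase} if $\nabla^2\Phi\ge\frac14I$ and $|\partial^\alpha\Phi|\le C_\alpha$ on $\R^d$ for all $|\alpha|\ge2$. The constants $C_\alpha$ are fixed once and for all, large enough to admit the phases \eqref{E:Phi} below. We write $U(t)=e^{it\Phi(-i\nabla)}$.
\end{definition}

If $\Phi$ is elliptic, then so is $\rho^2\Phi(\cdot/\rho)$ for every $\rho\ge1$.

We recall two standard estimates, both uniform over elliptic phases. For fixed $\omega\in C_c^\infty(\R^d)$, stationary phase \cite[Ch.~VIII]{Stein} bounds the kernel of $U(t)\omega(-i\nabla)$ by $O(\jp t^{-d/2})$. Interpolation with the $L^2$ bound gives
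\begin{equation}\label{E:disp}
\|U(t)\omega(-i\nabla)g\|_p\lesssim\jp t^{-2/p}\|g\|_{p'} .
\end{equation}
Call $(q,r)$ admissible if $2<q<\infty$ and $\frac2q+\frac dr=\frac d2$. For such pairs, the same kernel bound gives \cite{KT}
\begin{equation}\label{E:Str}
\|U(t)f\|_{L^q_tL^r_x}\lesssim\|f\|_2\qquad\text{if }\supp\hat f\subset\{|\xi|\le2\}.
\end{equation}
We need only $(p,p)$ and two nearby admissible pairs $(q_\pm,r_\pm)$, with $\frac1{q_\pm}=\frac1p\pm\gamma$. We fix $\gamma>0$ so small that
\begin{equation}\label{E:vartheta}
\vartheta:=1-\tfrac{q_+}p\quad\text{satisfies}\quad\tfrac\vartheta2+\tfrac1p\le\tfrac1{p-1}.
\end{equation}

\begin{lemma}\label{L:scale1}
Let $\Phi$ be elliptic, $\|f\|_2\le1$ and $\supp\hat f\subset\{|\xi|\le2\}$. If $0<\eps\le1$ and $[U(t)f]\le\eps$ for all $t$, then $\|U(t)f\|_{L^p_{t,x}}\lesssim\eps^c$.
\end{lemma}

We first deduce the proposition from this lemma. The decoupling of annuli is a variant of the arguments in \cite{JSS,KSV} that does not need the square function.

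\begin{proof}[Proof of Proposition~\ref{P:refined}]
It suffices to treat $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. Indeed, the inequality for these $f$ implies \eqref{E:ST}, and then both sides are continuous on $L^2$. Normalize $\|f\|_2=1$ and let $\eps=\sup_t[S_\mu(t)f]\le1$.

Choose $0\le\psi\in C_c^\infty((\frac12,2))$ with $\sum_{N\in2^\Z}\psi(\cdot/N)=1$ on $(0,\infty)$. Put
$$
f_N=\psi(D_\mu/N)f,\qquad a_N=\|f_N\|_2,\qquad u_N=D_\mu^{2/p}S_\mu(t)f_N .
$$
Then $\sum a_N^2\le1$, and only finitely many terms are nonzero. Fix such an $N$, so that $\nu:=\mu/N^2\le4$, and rescale:
$$
v(t,x):=N^{-\frac d2-\frac2p}u_N(N^{-4}t,N^{-1}x)=m(-i\nabla)S_\nu(t)\bigl(N^{-\frac d2}f(\cdot/N)\bigr)(x),
$$
where $m(\xi)=(\nu+|\xi|^2)^{1/p}\psi(\sqrt{\nu+|\xi|^2})$. The functions $m$ are uniformly smooth and supported in $\{\frac14\le\nu+|\xi|^2\le4\}$, so $\|\check m\|_1\lesssim1$. Hence $[v(t)]\lesssim\eps$ for all $t$. Also $\|v(0)\|_2\lesssim a_N$.

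Fix a smooth nondecreasing $\beta\ge\frac18$ that is the identity on $[\frac14,8]$ and is constant on $[9,\infty)$. Set
\begin{equation}\label{E:Phi}
\Phi(\xi)=\int_0^{|\xi|^2}\beta(\nu+2s)\,ds+\mathrm{const}.
\end{equation}
For a suitable constant, $\Phi(\xi)=|\xi|^4+\nu|\xi|^2$ on $\supp m$, so $v(t)=U(t)v(0)$. Moreover $\nabla^2\Phi=2\beta I+8\beta'\,\xi\otimes\xi\ge\frac14I$, and $\Phi$ is quadratic for $|\xi|\ge3$. Thus $\Phi$ is elliptic, uniformly in $\nu\in[0,4]$. Applying \eqref{E:Str} and Lemma~\ref{L:scale1} to a constant multiple of $v$, and scaling back, we find
$$
\|u_N\|_{L^{q_\pm}_tL^{r_\pm}_x}\lesssim N^{\mp2\gamma}a_N,\qquad\|u_N\|_{L^p_{t,x}}\lesssim\min(a_N,\eps^c).
$$
Consequently,
$$
\|u_Nu_{N'}\|_{L^{p/2}_{t,x}}\lesssim(N/N')^{2\gamma}a_Na_{N'},\qquad
\|u_N\|_{L^p_{t,x}}^{p/4}\lesssim\eps^{c(p-2)/2}a_N^{1-p/4}.
$$

Since $p\le4$, we have $|\sum u_N|^p\le(\sum|u_N|^{p/4})^4$. Expand the right side and apply H\"older's inequality:
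\begin{align*}
\Bigl\|\sum_Nu_N\Bigr\|_{L^p_{t,x}}^p
&\lesssim\sum_{N_1\le N_2\le N_3\le N_4}\bigl(\|u_{N_1}u_{N_4}\|_{L^{p/2}_{t,x}}\|u_{N_2}\|_{L^p_{t,x}}\|u_{N_3}\|_{L^p_{t,x}}\bigr)^{p/4}\\
&\lesssim\eps^{c(p-2)}\sum_{N_1\le N_2\le N_3\le N_4}\Bigl(\frac{N_1}{N_4}\Bigr)^{\gamma p/2}\sum_{j=1}^4a_{N_j}^2\ \lesssim\ \eps^{c(p-2)}.
\end{align*}
In the second line we bounded $(a_{N_1}a_{N_4})^{p/4}(a_{N_2}a_{N_3})^{1-p/4}$ by $\max_ja_{N_j}^2$. We then summed over the other three frequencies with $N_j$ fixed.
\end{proof}

Lemma~\ref{L:scale1} will follow from a statement on the unit time interval. It says that a solution with no large wave packet has little mass where it is large.

\begin{lemma}\label{L:level}
Let $\kappa=\frac1{16d(d+5)}$. Let $\Phi$ be elliptic, $\|f\|_2\le1$, and $[f]\le\eps$ with $0<\eps\le1$. If $u(t)=U(t)f$ and $F=u1_{\{|u|>\eps^\kappa\}}$, then
$$
\int_0^1\!\!\int_{\R^d}|F|^2\,dx\,dt\lesssim\eps^{\kappa/2}.
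$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:scale1}]
Let $u(t)=U(t)f$ and $a(t)=\|u(t)\|_p^{p-1}$. We claim that
\begin{equation}\label{E:Morrey}
|I|^{-1/p}\int_Ia(t)\,dt\lesssim\eps^c\qquad\text{for every interval $I$ with }|I|\ge1.
\end{equation}
Write $I=[t_0,t_0+\rho^2]$ and $\tilde u(t,x)=\rho^{d/2}u(t_0+\rho^2t,\rho x)$. The left side of \eqref{E:Morrey} equals $\int_0^1\|\tilde u(t)\|_p^{p-1}dt$. The function $\tilde u$ evolves under the elliptic phase $\rho^2\Phi(\cdot/\rho)$, with $\|\tilde u(0)\|_2\le1$ and $[\tilde u(0)]\le\eps$. Thus Lemma~\ref{L:level} applies to $F=\tilde u1_{\{|\tilde u|>\eps^\kappa\}}$.

By conservation of mass, $\|\tilde u(t)-F(t)\|_p^p\le\eps^{\kappa(p-2)}$. To estimate $F$, observe that $\frac{1-\vartheta}{q_+}=\frac1p=\frac\vartheta2+\frac{1-\vartheta}{r_+}$. By H\"older's inequality on $[0,1]\times\R^d$ and \eqref{E:vartheta},
$$
\|F\|_{L^{p-1}_tL^p_x}\le\|F\|_{L^2_{t,x}}^\vartheta\|\tilde u\|_{L^{q_+}_tL^{r_+}_x}^{1-\vartheta}\lesssim\eps^{\kappa\vartheta/4}.
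$$
Here we used \eqref{E:Str} for $u$ and the scale invariance of admissible norms. This proves \eqref{E:Morrey}.

We finish as in \cite[Section~3]{JKV}. Take a real $\omega\in C_c^\infty$ equal to $1$ on $\{|\xi|\le2\}$. Let $G=|u|^{p-2}u$, so that $\|G(t)\|_{p'}=a(t)$. By duality and \eqref{E:disp} with $\omega^2$,
$$
\|u\|_{L^p_{t,x}}^{2p}\le\Bigl\|\int U(-t)\omega(-i\nabla)G(t)\,dt\Bigr\|_2^2\lesssim\iint\jp{t-s}^{-2/p}a(t)a(s)\,ds\,dt .
$$
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Splitting $\jp{t-s}$ dyadically and using \eqref{E:Morrey},
$$
\int\jp{t-s}^{-2/p}a(s)\,ds\lesssim\sum_{j\ge0}\min\bigl(2^{j(1-\frac2p)}\mathcal Ma(t),\,2^{-\frac jp}\eps^c\bigr)\lesssim\mathcal Ma(t)^{\frac1{p-1}}\,\eps^{c\frac{p-2}{p-1}}.
$$
Finally, $\int a\,(\mathcal Ma)^{\frac1{p-1}}\lesssim\|a\|_{p'}^{p'}=\|u\|_{L^p_{t,x}}^p\lesssim1$, by the maximal theorem and \eqref{E:Str}.
\end{proof}

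It remains to prove Lemma~\ref{L:level}. For $T=(k,\ell)\in\Z^d\times\Z^d$, define a wave packet and its central line by
$$
\varphi_T(t)=U(t)\varphi_{1,k,\ell},\qquad x_T(t)=\ell-t\nabla\Phi(k).
$$
Expanding $\hat f\,\overline{\hat\varphi(\cdot-k)}$ in a Fourier series on $k+[-\pi,\pi]^d$ shows that every $f\in L^2$ satisfies
\begin{equation}\label{E:frame}
\sum_T|\langle f,\varphi_T(0)\rangle|^2=\|f\|_2^2,\qquad f=\sum_T\langle f,\varphi_T(0)\rangle\varphi_T(0).
\end{equation}
We also have
\begin{equation}\label{E:packet}
\varphi_T(t,x)=(2\pi)^{-d/2}\int e^{i(x-\ell)\cdot\xi+it\Phi(\xi)}\hat\varphi(\xi-k)\,d\xi .
\end{equation}
On the support of the integrand, $\Phi$ differs from its linearization at $k$ by a function with uniformly bounded derivatives. Integration by parts therefore gives, for every $A$,
\begin{equation}\label{E:decay}
|\varphi_T(t,x)|\lesssim_A\jp{x-x_T(t)}^{-A},\qquad|t|\le2 .
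\end{equation}

\begin{lemma}\label{L:four}
Let $K\ge1$, $0<\eps\le1$, and let $J\subset[0,1]$ be an interval. Let $G_\pm\ge0$ be functions on $[0,1]\times\R^d$ with $\|G_\pm\|_{L^1_{t,x}}\le K^3$. Assume that $G_-$ is supported in $\{t\le\inf J-\frac1K\}$ and $G_+$ in $\{t\ge\sup J+\frac1K\}$. Let $(c_T)$ be finitely supported, with $\sum|c_T|^2\le1$ and
$$
|c_T|\le\min\Bigl(\eps,\ \iint|\varphi_T|\,G_-,\ \iint|\varphi_T|\,G_+\Bigr)\qquad\text{for all }T .
$$
Then
$$
\Bigl\|\sum_Tc_T\varphi_T\Bigr\|_{L^4(J\times\R^d)}\lesssim K^{d+3}\eps^{\frac1{16d}} .
$$
\end{lemma}

\begin{proof}
Choose a smooth $\chi(t)$ with $1_J\le\chi\le1$, supported within $\frac1{2K}$ of $J$, and with $|\hat\chi(\tau)|\lesssim_A\jp{\tau/K}^{-A}$. For a quadruple $\bT=(T_1,\dots,T_4)$, with $T_j=(k_j,\ell_j)$, put
$$
\Gamma(\bT)=\Bigl|\iint\chi(t)\,\varphi_{T_1}\overline{\varphi_{T_2}}\varphi_{T_3}\overline{\varphi_{T_4}}\,dx\,dt\Bigr|,\qquad\Lambda(\bT)=\max_{i,j}|k_i-k_j| .
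$$
The fourth power of the norm in question is at most $\sum_\bT\Gamma(\bT)\prod_j|c_{T_j}|$. We split this sum at $\Lambda=L$, where $L=\eps^{-\frac1{2d}}$.

\emph{Close frequencies.} By \eqref{E:decay}, $\sum_\ell|\varphi_{(k,\ell)}|\lesssim1$ on $\supp\chi$, and $\iint\chi|\varphi_T|\lesssim1$. So if one entry of $\bT$ is fixed, the sum of $\Gamma(\bT)$ over the other three, subject to $\Lambda\le L$, is $O(L^{3d})$. Since $\prod_j|c_{T_j}|\le\eps^2\sum_j|c_{T_j}|^2$,
\begin{equation}\label{E:close}
\sum_{\Lambda(\bT)\le L}\Gamma(\bT)\prod_j|c_{T_j}|\lesssim L^{3d}\eps^2=\eps^{1/2}.
\end{equation}

\emph{Distant frequencies.} Bound $c_{T_1},c_{T_3}$ using $G_-$, and $c_{T_2},c_{T_4}$ using $G_+$. By Tonelli's theorem,
\begin{equation}\label{E:far}
\sum_{\Lambda(\bT)>L}\Gamma(\bT)\prod_j|c_{T_j}|\le K^{12}\sup\sum_{\Lambda(\bT)>L}W(\bT),
\end{equation}
where $W(\bT)=\Gamma(\bT)\prod_j|\varphi_{T_j}(s_j,y_j)|$. The supremum is over points $(s_1,y_1),(s_3,y_3)\in\supp G_-$ and $(s_2,y_2),(s_4,y_4)\in\supp G_+$. Fix these four points, and let $\sigma_j=(-1)^{j+1}$. The purpose of this assignment is that
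\begin{equation}\label{E:sign}
\sigma_j(t-s_j)\ge\tfrac1{2K}\qquad\text{for all }t\in\supp\chi\text{ and all }j .
\end{equation}

For $R\ge1$, call $\bT$ an \emph{$R$-collision} if the following three conditions hold.
\begin{enumerate}
\item[(a)] $|y_j-x_{T_j}(s_j)|\le R$ for all $j$.
\item[(b)] There are $t\in\supp\chi$ and $x\in\R^d$ with $|x-x_{T_j}(t)|\le R$ for all $j$.
\item[(c)] There are $\xi_j\in k_j+[-1,1]^d$ with $\sum\sigma_j\xi_j=0$ and $|\sum\sigma_j\Phi(\xi_j)|\le KR$.
\end{enumerate}
Always $W\lesssim1$. If $\bT$ is not an $R$-collision, then $W(\bT)\lesssim_AR^{-A}$. When (a) or (b) fails, this follows from \eqref{E:decay}. When (c) fails, it follows from the decay of $\hat\chi$, because \eqref{E:packet} gives
$$
\Gamma(\bT)\lesssim\int_{\sum\sigma_j\xi_j=0}\Bigl|\hat\chi\Bigl(\sum_j\sigma_j\Phi(\xi_j)\Bigr)\Bigr|\prod_j|\hat\varphi(\xi_j-k_j)|\,d\xi_1\,d\xi_2\,d\xi_3 .
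$$

We claim that \emph{there are only $O(K^{4d}R^{8d})$ $R$-collisions}. Take two of them, with data $(t,x,\xi_j)$ and $(t',x',\xi_j')$ as in (b) and (c). Since $\nabla\Phi$ is Lipschitz, (a) and (b) give
\begin{align*}
(t-s_j)\nabla\Phi(\xi_j)&=y_j-x+O(R),\\
(t'-s_j)\nabla\Phi(\xi_j')&=y_j-x'+O(R).
\end{align*}
By ellipticity,
$$
E(\xi',\xi):=\Phi(\xi')-\Phi(\xi)-\nabla\Phi(\xi)\cdot(\xi'-\xi)\ge\tfrac18|\xi'-\xi|^2 .
$$
Let $\delta=\max_j|\xi_j'-\xi_j|$. Substituting the two gradient relations into the definition of $E$, we get
\begin{multline*}
(t-s_j)E(\xi_j',\xi_j)+(t'-s_j)E(\xi_j,\xi_j')\\
=(t-t')\bigl(\Phi(\xi_j')-\Phi(\xi_j)\bigr)+(x-x')\cdot(\xi_j'-\xi_j)+O(R\delta).
\end{multline*}
Multiply by $\sigma_j$ and sum over $j$. By \eqref{E:sign}, every term on the left is nonnegative, and their sum is $\gtrsim\delta^2/K$. By (c), the first terms on the right sum to $O(KR)$, and the second terms sum to zero. Thus $\delta^2/K\lesssim KR+R\delta$, that is, $\delta\lesssim KR$. This leaves $O((KR)^d)$ choices for each $k_j$. Given $k_j$, condition (a) leaves $O(R^d)$ choices for $\ell_j$. The claim follows.

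Summing over dyadic $R$, with $A>16d$, we conclude that $\sum_\bT W(\bT)^{1/2}\lesssim K^{4d}$. On the other hand, packets with distant frequencies meet only briefly. If $|k_i-k_j|=\Lambda(\bT)>L$, then \eqref{E:decay} gives
$$
W(\bT)\lesssim\int_\R\jp{x_{T_i}(t)-x_{T_j}(t)}^{-2}dt\lesssim|\nabla\Phi(k_i)-\nabla\Phi(k_j)|^{-1}\lesssim L^{-1}.
$$
Therefore \eqref{E:far} is $O(K^{4d+12}L^{-1/2})=O(K^{4d+12}\eps^{\frac1{4d}})$. Together with \eqref{E:close}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:level}]
Let $K=\lceil\eps^{-\kappa}\rceil$ and restrict $F$ to $[0,1]\times\R^d$. We have $\|F(t)\|_2\le1$, and $|F|\ge1/K$ wherever $F\ne0$. Hence
$$
\|F\|_{L^1_{t,x}}\le K,\qquad\|F\|_{L^{4/3}_{t,x}}\le K^{1/2}.
$$
Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_K$ of length $1/K$, and put
$$
c_T=\langle f,\varphi_T(0)\rangle,\qquad b_T^i=\int_{I_i}\!\int\varphi_T\overline F\,dx\,dt=\Bigl\langle\varphi_T(0),\int_{I_i}U(-t)F(t)\,dt\Bigr\rangle .
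$$
Then $|c_T|\le\eps$, and \eqref{E:frame} gives
$$
\sum_T|c_T|^2\le1,\qquad\sum_T|b_T^i|^2\le K^{-2},\qquad\iint|F|^2=\iint u\overline F=\sum_i\sum_Tc_Tb_T^i .
$$

Say that $i$ is \emph{heavy} for $T$ if $|b_T^i|>K^{-2}|c_T|$. Let $\mathcal T_i$ be the set of those $T$ that have both a heavy index $\le i-2$ and a heavy index $\ge i+2$. If $i$ is heavy for $T$ but $T\notin\mathcal T_i$, then $i$ is one of the first two or last two heavy indices of $T$. By Cauchy--Schwarz,
\begin{align*}
\sum_i\sum_{T\notin\mathcal T_i}|c_Tb_T^i|&\le\sum_T|c_T|\Bigl(K^{-1}|c_T|+4\max_i|b_T^i|\Bigr)\\
&\le K^{-1}+4\Bigl(\sum_{i,T}|b_T^i|^2\Bigr)^{1/2}\le5K^{-1/2}.
\end{align*}

Now fix $i$. By the definition of heaviness, the coefficients in any finite subset of $\mathcal T_i$ satisfy the hypotheses of Lemma~\ref{L:four}, with $J=I_i$ and
$$
G_-=K^2|F|1_{\{t\le\inf I_i-1/K\}},\qquad G_+=K^2|F|1_{\{t\ge\sup I_i+1/K\}} .
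$$
Pairing the resulting $L^4$ bound with $F\in L^{4/3}$, and exhausting $\mathcal T_i$ by finite subsets, we obtain
$$
\Bigl|\sum_{T\in\mathcal T_i}c_Tb_T^i\Bigr|\lesssim K^{d+\frac72}\eps^{\frac1{16d}}\lesssim K^{-3/2}.
$$
The last step holds by the choice of $\kappa$. Summing over $i$ gives $\iint|F|^2\lesssim K^{-1/2}\le\eps^{\kappa/2}$.
\end{proof}

This completes the proof of Proposition~\ref{P:refined}. We remark that Lemma~\ref{L:scale1} with $\Phi(\xi)=|\xi|^2$ also gives, by scaling and density, the inverse Strichartz inequality for the Schr\"odinger equation that is derived from bilinear restriction in \cite{BV,KV}.

\section{Linear profile decomposition}\label{S:lpd}

\begin{theorem}[{\cite[Theorem 3.1]{JSS}}]\label{T:lpd}
Let $d\ge2$, $\mu\ge0$, and let $(u_n)$ be bounded in $L^2(\R^d)$. There are a subsequence, still written $(u_n)$, functions $\phi^j\in L^2$, and parameters $(h_n^j,\xi_n^j,x_n^j,t_n^j)\in(0,\infty)\times\R^d\times\R^d\times\R$, $j\ge1$, with the following properties. For $l\ge1$, define $w_n^l$ by
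\begin{equation}\label{E:decomp}
u_n=\sum_{j=1}^lS_\mu(-t_n^j)g_n^j\bigl(e^{i(\cdot)\cdot h_n^j\xi_n^j}\phi^j\bigr)+w_n^l,
\end{equation}
where $g_n^j\phi(x)=(h_n^j)^{-d/2}\phi\bigl((x-x_n^j)/h_n^j\bigr)$.
\begin{enumerate}
\item[(i)] For each $j$, either $|h_n^j\xi_n^j|\to\infty$ or $\xi_n^j\equiv0$.
\item[(ii)] For $j\ne k$, either $h_n^j/h_n^k+h_n^k/h_n^j\to\infty$ or $h_n^j\equiv h_n^k$. Also, either $|h_n^j\xi_n^j-h_n^k\xi_n^k|\to\infty$ or $h_n^j\xi_n^j\equiv h_n^k\xi_n^k$.
\item[(iii)] For $j\ne k$, as $n\to\infty$,
\begin{multline}\label{E:ortho}
\frac{h_n^j}{h_n^k}+\frac{h_n^k}{h_n^j}+|h_n^j\xi_n^j-h_n^k\xi_n^k|+\frac{|t_n^j-t_n^k|}{(h_n^j)^4}+\frac{|t_n^j-t_n^k|(\mu+2|\xi_n^j|^2)}{(h_n^j)^2}\\
+\frac{|x_n^j-x_n^k+2(t_n^j-t_n^k)(2|\xi_n^j|^2+\mu)\xi_n^j|}{h_n^j}\to\infty .
\end{multline}
\item[(iv)] For each $l$, $\ \|u_n\|_2^2-\sum_{j\le l}\|\phi^j\|_2^2-\|w_n^l\|_2^2\to0$ as $n\to\infty$.
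\item[(v)] $\displaystyle\lim_{l\to\infty}\limsup_{n\to\infty}\bigl\|D_\mu^{\frac d{d+2}}S_\mu(t)w_n^l\bigr\|_{L^{\frac{2(d+2)}d}_{t,x}(\R\times\R^d)}=0$.
\end{enumerate}
\end{theorem}

The statement in \cite{JSS} prints $D_\mu^{1/2}$ in (v), whereas its proof uses $D_\mu^{d/(d+2)}$. The two agree for $d=2$. For $d\ge3$ and $\mu>0$, the printed version follows from (v), since negative powers of $D_\mu$ are bounded on $L^p$. For $d\ge3$ and $\mu=0$, it must be read as a misprint: one can dilate a sequence tending to zero in $L^2$ so that the printed norm diverges.

Call a sequence of parameters a \emph{frame}. To the $j$th frame we attach the unitary operators
$$
B_n^j\phi=S_\mu(-t_n^j)\phi_{h_n^j,\xi_n^j,x_n^j},
$$
so that the $j$th term of \eqref{E:decomp} is $B_n^j\phi^j$. With $\Phi_\mu(\eta)=|\eta|^4+\mu|\eta|^2$,
\begin{equation}\label{E:Bhat}
\hat{B_n^j\phi}(\eta)=(h_n^j)^{d/2}e^{-i(x_n^j\cdot\eta+t_n^j\Phi_\mu(\eta))}\,\hat\phi\bigl(h_n^j(\eta-\xi_n^j)\bigr).
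\end{equation}
The following lemma is from \cite{JSS}; we include a short proof.

\begin{lemma}\label{L:ortho}
Suppose that frames $j$ and $k$ satisfy {\rm(ii)}. Then \eqref{E:ortho} is symmetric in $j$ and $k$. If it holds, then $(B_n^k)^{-1}B_n^j\to0$ in the weak operator topology. If it fails, then a subsequence of $(B_n^k)^{-1}B_n^j$ converges in the strong operator topology.
\end{lemma}

\begin{proof}
It suffices to test against $\phi,\psi$ with $\hat\phi,\hat\psi\in C_c^\infty$. By \eqref{E:Bhat},
$$
|\langle B_n^j\phi,B_n^k\psi\rangle|\lesssim_{\phi,\psi}\min(h_n^j/h_n^k,\,h_n^k/h_n^j)^{d/2},
$$
which tends to zero if the scales diverge. If the scales are equal and $|h_n^j\xi_n^j-h_n^k\xi_n^k|\to\infty$, the Fourier supports are eventually disjoint. In both cases \eqref{E:ortho} holds.

In the remaining case the frames share $h_n$ and $\xi_n$, and the symmetry is clear. Put $\tau_n=t_n^j-t_n^k$ and $y_n=x_n^j-x_n^k$. By \eqref{E:Bhat}, $(B_n^k)^{-1}B_n^j$ is a unimodular constant times the Fourier multiplier $e^{-iP_n(\zeta)}$, where
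\begin{align*}
P_n(\zeta)={}&\frac{y_n+2\tau_n(2|\xi_n|^2+\mu)\xi_n}{h_n}\cdot\zeta+\frac{\tau_n}{h_n^2}\bigl((2|\xi_n|^2+\mu)|\zeta|^2+4(\xi_n\cdot\zeta)^2\bigr)\\
&+\frac{4\tau_n}{h_n^3}|\zeta|^2\,\xi_n\cdot\zeta+\frac{\tau_n}{h_n^4}|\zeta|^4 .
\end{align*}
Let $\lambda_n$ be the norm of $P_n$ in the space of polynomials of degree at most four. Since $|\xi_n|h_n^{-3}\le|\xi_n|^2h_n^{-2}+h_n^{-4}$, it is comparable to the sum of the last three terms in \eqref{E:ortho}.

If $\lambda_n\not\to\infty$, then the polynomials and the unimodular constants converge along a subsequence. Dominated convergence gives strong convergence of the operators.

If $\lambda_n\to\infty$, then every subsequence has a further one along which $P_n/\lambda_n$ tends to a nonconstant polynomial $P$. One integration by parts shows that $\int e^{-iP_n}g\to0$ for $g\in C_c^\infty(\{\nabla P\ne0\})$. Such $g$ are dense in $L^1$, so we may take $g=\hat\phi\,\overline{\hat\psi}$. This gives weak convergence to zero.
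\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lpd}]
We construct frames and profiles one at a time. Frames are defined for all $n\in\N$, while limits at stage $l$ are taken along an infinite set $\mathcal N_l$, with $\N=\mathcal N_0\supset\mathcal N_1\supset\cdots$. Put $w_n^0=u_n$. The inductive hypothesis is that (i)--(iv) hold for indices up to $l$, and that
\begin{equation}\label{E:weak}
(B_n^k)^{-1}w_n^l\rightharpoonup0\qquad(1\le k\le l).
\end{equation}
Let
$$
\eta_l=\limsup_{n\in\mathcal N_l}\ \sup_t\,[S_\mu(t)w_n^l].
$$
If $\eta_l=0$, then for all $j>l$ we take $\phi^j=0$, $h_n^j=n\max(1,h_n^1,\dots,h_n^{j-1})$, and the other parameters zero. Properties (i)--(iv) persist, and (v) follows from Proposition~\ref{P:refined}.

Suppose instead that $\eta_l>0$. By the definition of $[\,\cdot\,]$, there is a frame $(h_n,\xi_n,x_n,t_n)$ whose operators $B_n$ satisfy $|\langle w_n^l,B_n\varphi\rangle|\ge\eta_l/2$ along a subsequence of $\mathcal N_l$. We keep $x_n^{l+1}=x_n$ and $t_n^{l+1}=t_n$, and adjust the other two parameters.

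First pass to a subsequence on which each ratio $h_n/h_n^k$, $k\le l$, converges in $[0,\infty]$. If one of the limits is finite and nonzero, set $h_n^{l+1}=h_n^k$ for such a $k$. Otherwise set $h_n^{l+1}=h_n$.

Next let $(a_n)$ range over the sequences $0,\,h_n^1\xi_n^1,\dots,h_n^l\xi_n^l$. Pass to a subsequence on which each $h_n^{l+1}\xi_n-a_n$ either converges or tends to infinity in norm. If one of them converges, set $\xi_n^{l+1}=a_n/h_n^{l+1}$ for such a sequence. Otherwise set $\xi_n^{l+1}=\xi_n$.

By the inductive hypothesis, (i) and (ii) now hold up to index $l+1$. Moreover,
$$
(B_n^{l+1})^{-1}B_n\varphi=\varphi_{h_n/h_n^{l+1},\;h_n^{l+1}(\xi_n-\xi_n^{l+1}),\;0}
$$
converges in $L^2$, to a function of norm at most one. Along a further subsequence $\mathcal N_{l+1}$, let $\phi^{l+1}$ be the weak limit of $(B_n^{l+1})^{-1}w_n^l$. Pairing these two convergent sequences gives
\begin{equation}\label{E:lower}
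\|\phi^{l+1}\|_2\ge\eta_l/2 .
\end{equation}
Since $w_n^{l+1}=w_n^l-B_n^{l+1}\phi^{l+1}$, we have $(B_n^{l+1})^{-1}w_n^{l+1}\rightharpoonup0$. It follows that $\|w_n^l\|_2^2-\|w_n^{l+1}\|_2^2\to\|\phi^{l+1}\|_2^2$, which gives (iv).

Suppose that \eqref{E:ortho} failed for $j=l+1$ and some $k\le l$. By Lemma~\ref{L:ortho}, $(B_n^k)^{-1}B_n^{l+1}\phi^{l+1}$ would converge in $L^2$ along a subsequence. Then \eqref{E:weak} would give
$$
\|\phi^{l+1}\|_2^2=\lim\bigl\langle(B_n^k)^{-1}w_n^l,\ (B_n^k)^{-1}B_n^{l+1}\phi^{l+1}\bigr\rangle=0,
$$
contrary to \eqref{E:lower}. So (iii) holds. The lemma now gives $(B_n^k)^{-1}B_n^{l+1}\phi^{l+1}\rightharpoonup0$ for $k\le l$. Hence \eqref{E:weak} holds at stage $l+1$, and the induction is complete.

If the construction never stops, pass to a diagonal subsequence, which lies eventually in each $\mathcal N_l$. Then (i)--(iv) hold. Let $C=\sup_n\|u_n\|_2$. By (iv) and \eqref{E:lower}, $\sum_l\eta_l^2\le4C^2$ and $\limsup_n\|w_n^l\|_2\le C$. Proposition~\ref{P:refined} yields
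$$
\limsup_{n\to\infty}\|D_\mu^{2/p}S_\mu(t)w_n^l\|_{L^p_{t,x}}\lesssim\eta_l^\theta C^{1-\theta}\to0\qquad(l\to\infty),
$$
which is (v).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999), 131--175.

\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007), 5257--5282.

\bibitem{CK} R. Carles and S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. 359 (2007), 33--62.

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Jao} C. Jao, \emph{Refined mass-critical Strichartz estimates for Schr\"odinger operators}, Anal. PDE 13 (2020), 1955--1994.

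\bibitem{JKV} C. Jao, R. Killip and M. Visan, \emph{Mass-critical inverse Strichartz theorems for 1d Schr\"odinger operators}, arXiv:1509.03592.

\bibitem{JPS} J.-C. Jiang, B. Pausader and S. Shao, \emph{The linear profile decomposition for the fourth order Schr\"odinger equation}, arXiv:0911.0719.

\bibitem{JSS} J.-C. Jiang, S. Shao and B. Stovall, \emph{Linear profile decompositions for a family of fourth order Schr\"odinger equations}, arXiv:1410.7520.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KSV} R. Killip, B. Stovall and M. Visan, \emph{Scattering for the cubic Klein--Gordon equation in two space dimensions}, arXiv:1008.2712.

\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. 17, Amer. Math. Soc., 2013, 325--437.

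\bibitem{MV} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Internat. Math. Res. Notices (1998), 399--425.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003), 1359--1384.

\bibitem{Wolff} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. 153 (2001), 661--698.

\end{thebibliography}
\end{document}
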